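\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\bT}{\mathbf T}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

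\begin{document}

\title[Random channels]{Internal waves in a 2D random channel: attenuation without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear internal waves in a two dimensional channel whose depth is a stationary ergodic process of finite amplitude. At almost every subcritical frequency, a stretch of length $L$ transmits the gravest mode with amplitude $e^{-\gamma L+o(L)}$. Up to an explicit factor, $\gamma$ is the rate at which the infinite channel draws energy from a tide. If the depth is non-deterministic then $\gamma>0$, but there is no Anderson localization: a positive part of the flux of every incident wave crosses the topography, and it arrives in modes of exponentially high order. For non-deterministic topography of any slope, the energy density of the tide is unbounded at almost every frequency.
\end{abstract}

\maketitle

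\section{Introduction}

The stream function of a small motion of a uniformly stratified fluid in a channel of depth $H$ obeys the Poincar\'e equation
\begin{equation}\label{poincare}
(\partial_t^2\Delta+\partial_y^2)\psi=0\quad\text{in }\Omega:=\{(x,y)\in\RR^2\mid -H(x)<y<0\}.
\end{equation}
The normalization is that of Li, Wang and Wunsch \cite{LWW24}. Waves of frequency $\lambda\in(0,1)$ solve the hyperbolic problem
\begin{equation}\label{stationary}
\partial_x^2u=c^2\partial_y^2u,\quad u|_{\partial\Omega}=0,\qquad c=c(\lambda):=\frac{\sqrt{1-\lambda^2}}{\lambda}.
\end{equation}
For a channel with flat ends and a subcritical bottom, $\max|H'|<c$, the scattering matrix of \eqref{stationary} was constructed in \cite{LWW24} and shown to agree with ray tracing at high mode numbers.

The oceanographic question behind this problem concerns low modes. They receive much of the energy of the tides and then travel over long stretches of rough floor, and mixing depends on how fast they pass this energy to high modes. B\"uhler and Holmes-Cerfon \cite{BH11} found numerically that the gravest mode decays exponentially over random subcritical topography. We prove this for bounded topography, with no smallness or independence assumption. We also identify the rate and show where the energy goes. The precise form of the main result is Theorem~\ref{t-main}.

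\begin{theorema}
Suppose that the depth is a non-deterministic stationary ergodic process. At almost every subcritical frequency, a stretch of length $L$ transmits the gravest mode with amplitude $e^{-\gamma L+o(L)}$, where $\gamma>0$ is not random. The transmitted energy flux nevertheless stays bounded away from zero, and it leaves in modes whose order is exponentially large in $L$.
\end{theorema}

This is unlike the usual behavior in one dimensional random media. For surface waves over a rough bottom \cite{DDS88}, for instance, exponential attenuation comes with total reflection.

The same number $\gamma$ governs the generation of internal waves; see Theorem~\ref{t-tide}.

\begin{theoremb}
Over a non-deterministic stationary ergodic bottom of any slope, a tide of almost any frequency builds up unbounded mean energy density. The asymptotic growth rate of this density is an explicit multiple of $\gamma$.
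\end{theoremb}

We now give the definitions. Throughout, $H>0$ is a stationary ergodic process on $\RR$ with smooth sample paths. We assume that $H$, $1/H$ and each derivative of $H$ are bounded by non-random constants.

\begin{defi}
The process $H$ is \emph{deterministic} if its conditional law given $H|_{(-\infty,0]}$ is almost surely a point mass. Otherwise it is \emph{non-deterministic}.
\end{defi}

A deterministic process is measurable with respect to its remote past. So every non-constant process which is strongly mixing, or has finite range of dependence, is non-deterministic.

To cut out a finite stretch, fix $\chi\in C^\infty(\RR;[0,1])$ with $\chi=0$ on $(-\infty,-\ell_0]$ and $\chi=1$ on $[0,\infty)$. Put
\[
H_{a,a'}(x):=\pi+\chi(x-a)\chi(a'-x)(H(x)-\pi),\qquad -\infty\le a<a'\le\infty .
\]
Let $K$ be a non-random bound for the slopes of all these functions. If $\chi$ varies slowly enough, $K$ can be any number larger than $\operatorname{ess\,sup}|H'|$. We call $\lambda$ \emph{subcritical} if $c(\lambda)>K$.

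In each flat end of the channel of depth $H_{0,L}$, a solution of \eqref{stationary} has the form
\[
\sum_{k\ge1}\big(A_k^+e^{ikcx}+A_k^-e^{-ikcx}\big)\sin ky .
\]
For subcritical $\lambda$ it is proved in \cite{LWW24} that the incoming amplitudes ($A^+$ on the left, $A^-$ on the right) determine the outgoing ones. The resulting map is unitary for the flux norm $\|A\|^2=\sum k|A_k|^2$. When nothing comes in from the right, we write
\[
\bT_L:\ A^+_{\rm left}\mapsto A^+_{\rm right}
\]
for the \emph{transmission matrix}, and $t_L$ for its $(1,1)$ entry. Let $\Pi_J$ be the projection onto the modes $k\le J$.

The attenuation rate is defined by making the slope $c$ complex. Let $z$ lie in the upper half-plane $\HH$. Lemma~\ref{l-Phi} gives a function $\Phi_z$ on $\{|y|\le H(x)\}$ which is holomorphic in $zx+y$, satisfies $\Phi_z(x,H(x))=\Phi_z(x,-H(x))+1$, and maps the resulting cylinder homeomorphically onto $\CC/\ZZ$. The limit
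\[
w(z):=\lim_{x\to+\infty}\Phi_z(x,0)/x
\]
is not random, and $w:\HH\to\HH$ is holomorphic. Hence
\begin{equation}\label{gamma}
\gamma:=2\pi\lim_{\ep\downarrow0}\Im w(c+i\ep)
\end{equation}
exists for almost every $c$. We regard $\gamma$ as a function of $c$ or of $\lambda$.

\begin{theorem}\label{t-main}
For almost every subcritical $\lambda$ the following hold almost surely.
\begin{enumerate}
\item $\displaystyle\lim_{L\to\infty}\frac1L\log|t_L|=-\gamma(\lambda)$.
\item If $\gamma=\gamma(\lambda)>0$ and $J=e^{\gamma L/7}$, then $\|\Pi_J\bT_L\Pi_J\|\le e^{-\gamma L/8}$ for all large $L$. Moreover, every incident wave $q$ with $0<\|q\|<\infty$ satisfies
\[
\liminf_{L\to\infty}\|\bT_Lq\|>0,\qquad \lim_{L\to\infty}\|\Pi_J\bT_Lq\|=0 .
\]
\end{enumerate}
If $H$ is non-deterministic, then $\gamma(\lambda)>0$ for almost every subcritical $\lambda$.
\end{theorem}

To describe the tide in the infinite channel, let
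\[
\mathcal E(\psi):=\EE\int_0^1\!\int_{-H(x)}^0|\nabla\psi|^2\,dy\,dx
\]
be the mean energy density of a stationary field $\psi$. Let $\mathcal H$ be the Hilbert space of stationary fields that vanish on $\partial\Omega$, with squared norm $\mathcal E$. The potential flow of unit transport is the minimizer $\psi_0$ of $\mathcal E$ in $y/H+\mathcal H$. The \emph{tide} of frequency $\lambda$ is the solution $\psi(t)\in\psi_0\cos\lambda t+\mathcal H$ of \eqref{poincare} with $\psi(0)=\psi_0$ and $\partial_t\psi(0)=0$. As usual for stationary fields, the equation is tested against $\mathcal H$.

\begin{theorem}\label{t-tide}
For almost every $\lambda\in(0,1)$, subcritical or not,
\[
\lim_{t\to\infty}\frac{\mathcal E(\psi(t))}{t}=\frac{\sqrt{1-\lambda^2}}{2\pi}\,\gamma(\lambda).
\]
If $H$ is non-deterministic, then $\frac1T\int_0^T\mathcal E(\psi(t))\,dt\to\infty$ for almost every $\lambda\in(0,1)$.
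\end{theorem}

In Theorem~\ref{t-main}, positivity of the decay rate can fail at exceptional frequencies (Remark~\ref{r-maas}). We do not prove that $\gamma>0$ at supercritical frequencies. There we obtain unbounded energy, but not linear growth.

\subsection{Relation to earlier work}
The standard theory of tidal conversion over a rough floor, due to Bell \cite{Be75}, is first order in the height of the topography. The decay of the gravest mode was studied in \cite{BH11} by computation and scaling arguments, and by Li and Mei \cite{LM14} by multiple scales. Guo and Holmes-Cerfon \cite{GH16} analyzed the focusing of rays over random topography of small amplitude. Maas \cite{Ma11} constructed topographies that generate no internal tide at a given frequency.

The rigorous results known to us treat bounded tanks \cite{DWZ25} and fixed channels with flat ends \cite{LWW24,LWW25}. The paper \cite{LWW25} proves the limiting absorption principle and long-time asymptotics for the latter. These results do not control the low modes as the topography becomes long. The smoothing remainder in \cite{LWW24} comes with no bound uniform in $L$, and Theorem~\ref{t-main} is about the range of modes where this remainder matters.

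Several ideas below come from other subjects. The proof that $\gamma>0$ follows the plan of Kotani's theorem \cite{Ko84} for Schr\"odinger operators, which Avila and Krikorian \cite{AK15} extended to monotone $\mathrm{SL}(2,\RR)$ cocycles. The function $w$ is an ergodic version of Arnold's complex rotation number, and Lemma~\ref{l-disc} is modeled on an inequality of Buff and Goncharuk \cite{BG15}. Formula \eqref{kernel} is akin to the representation of effective parameters by Golden and Papanicolaou \cite{GP83}. Lemma~\ref{l-aver} uses spectral averaging, as in Simon and Wolff \cite{SW86}. Exponential contraction of independent random circle maps is well understood; see Malicet \cite{Mal17}. Identity \eqref{grunsky} is a case of the generalized Grunsky equality; see Takhtajan and Teo \cite{TT06}.

Sections~\ref{s-complex}--\ref{s-rays} establish the positivity of $\gamma$ and its consequence for rays. Section~\ref{s-trans} solves the scattering problem by conformal welding, shows that $\log|t_L|$ is almost additive in the length, and identifies its growth rate. Section~\ref{s-tide} treats the tide.

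\subsection{Some notation}
Let $\cX$ be the set of smooth functions with $h_-\le H\le h_+$, $|H'|\le K$, and fixed bounds on the higher derivatives. It is compact in the topology of $C^\infty(\RR)$. The bounds are chosen so that $\cX$ contains our process and all its truncations. We write $\PP$ for the law of the process and $\tau_aH=H(a+\cdot)$. A field $F_H(x,y)$ is \emph{stationary} if $F_{\tau_aH}(x,y)=F_H(x+a,y)$.

If $u$ is a function on a circle with coordinate $\theta\in\RR/2\pi\ZZ$, then $\av_\theta u$ is its mean and
\begin{equation}\label{douglas}
\|u\|_\theta^2:=\sum_{k\in\ZZ}|k||\hat u(k)|^2=\frac1{4\pi^2}\iint|u(\theta)-u(\theta')|^2\,\mathsf k(\theta-\theta')\,d\theta\,d\theta',
\end{equation}
where $\mathsf k(s)=1/(4\sin^2(s/2))$. For Koebe's growth theorem and the theorem of F. and M. Riesz we refer to \cite{Po92}.

\section{Complex slopes}\label{s-complex}

In this section and the next there is no restriction on the slope. Let $D=\{|y|<H(x)\}$. Identifying $(x,H(x))$ with $(x,-H(x))$ gives a cylinder $Z$, with coordinates $x\in\RR$ and $\eta=y/2H(x)\in\RR/\ZZ$.

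A function $U\in H^1_{\rm loc}(\overline D)$ has \emph{period} $j_U$ if $U(x,H(x))-U(x,-H(x))=j_U$. We write $[U](x)$ for its mean over the vertical section, and $\tilde U=U-j_U\eta-[U]$. For a stationary field $F$ we put
\[
\langle F\rangle:=\EE\int_0^1\!\int_{-H}^HF\,dy\,dx .
\]

\begin{lemma}\label{l-stokes}
If $U$ and $V$ have periods $j_U$ and $j_V$, then
\begin{equation}\label{stokes}
\iint_{a<x<a'}(U_xV_y-U_yV_x)\,dx\,dy=\Big(j_V[U]-j_U[V]+\int\tilde U\,d\tilde V\Big)\Big|_{x=a}^{x=a'} .
\end{equation}
The integral over a section is at most $C\|\nabla U\|_{L^2}\|\nabla V\|_{L^2}$ in absolute value, the norms being taken on an adjacent slab of width one. If the gradients are stationary with finite mean square, and $d_U:=\EE([U](1)-[U](0))$, then
\begin{equation}\label{stokesmean}
\langle U_xV_y-U_yV_x\rangle=j_Vd_U-j_Ud_V .
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{stokes} is $\iint dU\wedge dV$, so we may compute it in the coordinates $(x,\eta)$. There
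\[
\int(U_xV_\eta-U_\eta V_x)\,d\eta=j_V[U]'-j_U[V]'+\partial_x\int\tilde U\tilde V_\eta\,d\eta .
\]
The bound follows from the Poincar\'e inequality, the trace theorem and the duality of $H^{\pm1/2}$. In the stationary case $\tilde U$ and $\tilde V$ are stationary, so the section integrals cancel in expectation.
\end{proof}

\begin{lemma}\label{l-Phi}
For $H\in\cX$ and $z\in\HH$ there is a unique function $\Phi=\Phi_z$ of period $1$ with
\[
\Phi_x=z\Phi_y,\qquad\Phi(0,0)=0,
\]
which induces a quasiconformal homeomorphism $Z\to\CC/\ZZ$. It is holomorphic in $z$, continuous in $H$, and $\Im\Phi\to\pm\infty$ as $x\to\pm\infty$. Its gradient is stationary. On every slab of width one, the oscillation of $\Phi$ and the $L^2$ norm of $\nabla\Phi$ are bounded uniformly in $H$ and locally uniformly in $z$.
\end{lemma}

\begin{proof}
In the coordinates $(x,\eta)$, $|\eta|<\frac12$, the equation is $\Phi_x=\varkappa\Phi_\eta$ with $\varkappa=(z+2\eta H')/2H$. This coefficient stays in a compact subset of $\HH$. In the variable $e^{2\pi i(\eta+ix)}$ we obtain a Beltrami equation whose coefficient is holomorphic in $z$ and has modulus $|1+i\varkappa|/|1-i\varkappa|\le k<1$.

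By \cite{AB60} it has a unique quasiconformal solution $F$ fixing $0,1,\infty$, and $F$ depends holomorphically on $z$ and continuously on $H$. Put $\Phi=\frac1{2\pi i}\log F$. Uniqueness gives the stationarity of $\nabla\Phi$. The bounds on $\{0<x<1\}$ follow from the compactness of normalized quasiconformal maps and the area formula. Stationarity carries them to every slab.
\end{proof}

Define $w(z):=d_{\Phi_z}$. Apply the ergodic theorem for a countable dense set of $z$, and then Vitali's theorem. We obtain a shift-invariant Borel set $\cX_0\subset\supp\PP$ of full measure on which
\begin{equation}\label{drift}
[\Phi_z](x)/x\to w(z)\quad\text{as }x\to+\infty,\text{ for all }z\in\HH .
\end{equation}
So this definition agrees with the one in the introduction.

Let $p_z:=\partial_y\Phi_z$. Inside $D$ it is holomorphic in $zx+y$ and in $z$. Restricting it to $x=0$, we regard it as a holomorphic function of $z$ with values in $\cL:=L^2(d\PP\,dy)$. By stationarity $\|p_z\|^2_\cL=\langle|p_z|^2\rangle$. Set $p_{\bar z}=\overline{p_z}$ and $w(\bar z)=\overline{w(z)}$. Then \eqref{stokesmean} gives
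\[
(z-z')\langle p_zp_{z'}\rangle=w(z)-w(z').
\]
In particular $\Im w(z)=\Im z\,\|p_z\|_\cL^2>0$. Let $\beta\ge0$ and $\mu$ be the linear coefficient and the measure in the Herglotz representation of $w$. Then
\begin{equation}\label{kernel}
\langle p_zp_{z'}\rangle=\beta+\int\frac{d\mu(s)}{(s-z)(s-z')},\qquad z,z'\in\CC\setminus\RR .
\end{equation}
For real $c$ put
\[
Q(c):=\sup_{\ep>0}\frac{\Im w(c+i\ep)}{\ep}=\beta+\int\frac{d\mu(s)}{(s-c)^2}.
\]
By \eqref{kernel}, $\|p_z-p_{z'}\|_\cL^2=\int|(s-z)^{-1}-(s-z')^{-1}|^2d\mu$. So if $Q(c)<\infty$, then $p_{c+i\ep}$ and $p_{c-i\ep}$ converge in $\cL$ to the same limit as $\ep\downarrow0$. This limit $p_c$ is therefore \emph{real}.

\section{Bounded energy and determinism}\label{s-det}

\begin{prop}\label{p-det}
If $\{c\in\RR\mid Q(c)<\infty\}$ has positive measure, then $H$ is deterministic.
\end{prop}

\begin{proof}
Choose a compact set $E$ of positive measure on which $Q\le Q_0$. Let
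\[
\mathcal S=\{z\mid\dist(\Re z,E)<\Im z<1+\operatorname{diam}E\}.
\]
This is a Jordan domain with rectifiable boundary. Let $\varpi$ be its harmonic measure at a point $z_0$. By the theorem of F. and M. Riesz, $\varpi(E)>0$.

If $|\Re z-c|\le\Im z$, then $|s-c|\le3|s-z|$ for all real $s$. Hence $\|p_{z+i\ep}\|^2_\cL\le9Q_0$ for $z\in\partial\mathcal S$ and $\ep>0$, and so $p_{z+i\ep}\to p_z$ in $L^2(\varpi;\cL)$. Choose $\ep_k\to0$ for which the squared errors are summable. Along this sequence the convergence holds in $L^2(dy)$ for almost every $(z,H)$. For almost every $(H,y)$ it holds in $L^2(\varpi)$ and $\varpi$-almost everywhere.

Let $H^1,H^2$ be two copies of the process which agree on $(-\infty,0]$ and are conditionally independent given this restriction. We must show that $H^1=H^2$ almost surely. Superscripts will indicate the copy.

\emph{Step 1: agreement at real slopes.} Let $z=c+i\ep_k$ with $c\in E$. The maps $F^j=e^{-2\pi i\Phi_z^j}$ are injective on the common half-cylinder $\{x\le0\}$, solve the same Beltrami equation there, and tend to $0$ as $x\to-\infty$. So $F^2\circ(F^1)^{-1}$ extends conformally across $0$. It follows that $W=\Phi_z^1-\Phi_z^2$ is a holomorphic function of $F^1$ in a Jordan domain containing $0$, and is continuous up to the boundary. The boundary is rectifiable because $p^1_z(0,\cdot)\in L^2$. Since $d\Phi^1_z$ is a multiple of $dF^1/F^1$, Cauchy's formula gives, for every polynomial $G$,
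\begin{equation}\label{mult}
\int G(W)\,p^1_z\,dy=G\Big(\int W\,p_z^1\,dy\Big)\qquad\text{on }x=0 .
\end{equation}

Let $k\to\infty$. Then $W(0,y)=\int_0^y(p_z^1-p_z^2)$ converges uniformly to the real function $W_c(y)=\int_0^y(p^1_c-p^2_c)$, and \eqref{mult} persists. By the Weierstrass theorem, the push-forward of the signed measure $p_c^1\,dy$ under $W_c$ is a unit point mass. So some level set of $W_c$ has positive Lebesgue measure, and $W_c'=0$ almost everywhere on it. We conclude that for $\varpi$-almost every $c\in E$, almost surely, $p^1_c(0,y)=p^2_c(0,y)$ on a set of $y$ of positive measure.

\emph{Step 2: agreement at $z_0$.} Put $\delta(z,y)=p_z^1(0,y)-p_z^2(0,y)$. By Fubini's theorem, almost surely there is a set of $y$ of positive measure for which $\delta(\cdot,y)$ vanishes on a set of positive harmonic measure. For almost every such $y$, the right side of
\[
\log|\delta(z_0+i\ep_k,y)|\le\int\log|\delta(z+i\ep_k,y)|\,d\varpi(z)
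\]
tends to $-\infty$. Indeed, the integrands converge almost everywhere and their positive parts are uniformly integrable. Thus $\delta(z_0,y)=0$.

\emph{Step 3: continuation.} By the identity theorem, $\Phi^1_{z_0}=\Phi^2_{z_0}$ on the connected set $\{|y|<\min(H^1,H^2)\}$. Suppose $H^1(x)<H^2(x)$ for some $x$. Then
\[
\Phi^2_{z_0}(x,H^1(x))-\Phi^2_{z_0}(x,-H^1(x))=1,
\]
which contradicts the injectivity of $\Phi^2_{z_0}$ modulo $1$. By symmetry, $H^1=H^2$.
\end{proof}

\section{Characteristics}\label{s-rays}

Let $c>K$. From now on constants may depend on $c$, locally uniformly. The characteristics of \eqref{stationary} are encoded in the bounce map $b=b_{H,c}:\RR\to\RR$, defined by
\[
b\big(x-H(x)/c\big)=x+H(x)/c .
\]
This is an increasing diffeomorphism, and $\log b'$ is bounded with all its derivatives. We have
\[
2h_-/c\le b(\xi)-\xi\le R:=2h_+/c .
\]
A \emph{ray} is an orbit of $b$. Put
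\[
\xi_n=b^n(0),\qquad N(L)=\#\{n\ge0\mid\xi_n<L\},\qquad\rho(c)=\limsup_{L\to\infty}N(L)/L .
\]
The solution $x$ of $x-H(x)/c=\xi$ decreases with $c$, and so does $b(\xi)=2x-\xi$. Hence, for each fixed $H$, the function $\rho$ is nondecreasing.

\subsection{A disc inequality}

\begin{lemma}\label{l-disc}
Let $H\in\cX_0$, and let $r_n\ge1$ be a bounded sequence with $|r_{n+1}-b'(\xi_n)r_n|\le1+\sup b'$. Then for all small $\ep>0$,
\[
\frac{|w(c+i\ep)-\rho(c)|^2}{\Im w(c+i\ep)}\le C\limsup_{N\to\infty}\frac1N\sum_{n<N}\frac1{r_n},
\]
where $C$ does not depend on $H$ or on the sequence.
\end{lemma}

\begin{proof}
Let $\Theta(s)=\min(1,\max(0,s))$ and
\[
v(\xi)=\sum_{n\ge0}\Theta\Big(\frac{\xi-\xi_n}{\ep r_n}\Big),\qquad e=v\circ b-v-1 .
\]
Take $\ep$ so small that $\ep\sup r_n^2$ is below a small constant. The hypothesis makes $r_{n+1}$ comparable to $r_n$. So on $[0,\infty)$ the function $e$ is supported in the intervals $[\xi_n,\xi_n+C\ep r_n]$. On the $n$th interval, Taylor's formula gives
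\[
|e(\xi)|\le\Big|\frac{b(\xi)-\xi_{n+1}}{\ep r_{n+1}}-\frac{\xi-\xi_n}{\ep r_n}\Big|\le\frac C{r_n}+C\ep r_n\le\frac C{r_n}.
\]
Therefore
\begin{equation}\label{tube}
\int_{\xi_n}^{\xi_{n+1}}\big(e^2+\ep^2|v'|^2\big)\,d\xi\le\frac{C\ep}{r_n}.
\end{equation}

For $(x,y)\in D$ put $\xi=x+y/c$. The line $\xi={\rm const}$ meets $D$ in a segment. Let $\vartheta\in[0,1]$ be the relative position of $(x,y)$ on it, measured from the upper end. This is a Lipschitz function. The function $V=v(\xi)+\vartheta e(\xi)$ has period $1$, and
\[
|V_x-cV_y|\le C|e|,\qquad|V_y|\le C(|v'|+|v'\circ b|+|e|),\qquad[V](L)=N(L)+O(1).
\]
Apply \eqref{stokes} to $\Phi_z$ and $V$, with $z=c+i\ep$. Using Cauchy--Schwarz and \eqref{tube} we get
\begin{align*}
\big|[\Phi_z](L)-N(L)+O(1)\big|^2&=\Big|\iint_{0<x<L}p_z\,\big(i\ep V_y-(V_x-cV_y)\big)\Big|^2\\
&\le\iint_{0<x<L}|p_z|^2\cdot\Big(C\ep\sum_{n<N(L)}\frac1{r_n}+O(1)\Big),
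\end{align*}
where $O(1)$ is uniform in $L$. By \eqref{stokes} and \eqref{drift}, $\frac1L\iint_{0<x<L}|p_z|^2\to\Im w(z)/\ep$. Now divide by $L^2$, and let $L\to\infty$ along a sequence with $N(L)/L\to\rho(c)$.
\end{proof}

\begin{lemma}\label{l-aver}
For almost every $c>K$ with $\gamma(c)=0$ we have $Q(c)<\infty$.
\end{lemma}

\begin{proof}
Let $E=\{c>K\mid\gamma(c)=0,\ Q(c)=\infty\}$, and fix one $H\in\cX_0$. Lemma~\ref{l-disc} with $r_n=1$ shows that $w(c+i\ep)\to\rho(c)$ for $c\in E$.

For $\alpha\in\RR$ let $\mu_\alpha$ be the Herglotz measure of $1/(\alpha-w)$. Since $\int\Im\frac1{\alpha-w(z)}\,d\alpha=\pi$ for every $z\in\HH$, uniqueness of the Herglotz representation shows that $\int\mu_\alpha\,d\alpha$ is Lebesgue measure.

If $c\in E$ and $\rho(c)\ne\alpha$, then $\Im\frac1{\alpha-w(c+i\ep)}\to0$. So $\mu_\alpha$ has symmetric derivative zero at $c$, and the set of such $c$ is $\mu_\alpha$-null. Also, no $c\in E$ is an atom of $\mu_\alpha$, because
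\[
\frac{\mu_\alpha(\{c\})}{\ep}\le\Im\frac1{\alpha-w(c+i\ep)}\le\frac1{\Im w(c+i\ep)}
\]
and $Q(c)=\infty$. As $\rho$ is monotone, $\rho^{-1}(\alpha)$ has at most one point for all but countably many $\alpha$. For these $\alpha$ we obtain $\mu_\alpha(E)=0$. Hence $|E|=0$.
\end{proof}

Lemma~\ref{l-aver} and Proposition~\ref{p-det} together prove the last assertion of Theorem~\ref{t-main}.

\subsection{Stable rays}
For $M\ge1$ let
\[
\cU_M^\pm=\{\xi\mid(b^{\pm n})'(\xi)\le Me^{-n/M}\text{ for all }n\ge0\},\qquad\cU^\pm=\bigcup_M\cU^\pm_M .
\]
We have
\[
|\log(b^{\pm n})'(\xi)-\log(b^{\pm n})'(\xi')|\le C\sum_{k<n}|b^{\pm k}(\xi)-b^{\pm k}(\xi')| .
\]
Induction on $n$ then shows that a neighborhood of $\cU^\pm_M$, of radius depending only on $M$, lies in $\cU^\pm_{2M}$. So $\cU^\pm$ is open. It is also $b$-invariant, and a compact subset of $\cU^+\cup\cU^-$ lies in $\cU_M^+\cup\cU_M^-$ for some $M$.

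We call a position $x$ \emph{$M$-good} if $[x,x+R]\subset\cU_M^+\cup\cU_M^-$. This is a closed condition on $\tau_xH$.

\begin{lemma}\label{l-good}
If $c>K$ and $\gamma(c)>0$, then the probability that $0$ is $M$-good tends to $1$ as $M\to\infty$. Almost surely, only finitely many rays lie outside $\cU^+$.
\end{lemma}

\begin{proof}
For the first claim we show that the closed invariant set $\mathcal K(H)=\RR\setminus(\cU^+\cup\cU^-)$ is almost surely empty. If not, then by ergodicity it is almost surely nonempty. By the remarks above, $d_H=\dist(\cdot,\mathcal K(H))\in C(\RR)$ is a Borel function of $H$. Let $\xi_*\in[0,R]$ be the first nonnegative point of $\mathcal K(H)$.

The map $B(H)=\tau_{b_H(0)}H$ is a homeomorphism of $\cX$. Let $\nu_N$ be the law of $\tau_{b^n(\xi_*)}H$, with $n$ uniform in $\{0,\dots,N-1\}$. Any weak limit point $\nu$ of the $\nu_N$ is $B$-invariant. We claim that
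\begin{equation}\label{nu}
H\in\cX_0\quad\text{and}\quad0\in\mathcal K(H)\qquad\text{for $\nu$-almost every }H .
\end{equation}
Given $\delta>0$, Luzin's theorem provides a compact set $\mathcal C\subset\cX_0$ with $\PP(\mathcal C)>1-\delta$ on which $H\mapsto d_H$ is continuous. With $h=2h_-/c$, the set
\[
\mathcal C'=\{\tau_aH\mid H\in\mathcal C,\ -h\le a\le0,\ d_H(a)=0\}
\]
is compact, and its elements have the two properties in \eqref{nu}. If $\tau_{b^n(\xi_*)}H\notin\mathcal C'$, then $\tau_xH\notin\mathcal C$ for all $x\in[b^n(\xi_*),b^n(\xi_*)+h)$. For $0\le n<N$ these intervals are disjoint and lie in $[0,(N+1)R]$. So $\nu_N(\mathcal C')\ge1-2R\delta/h$, and the same holds for $\nu$. This proves \eqref{nu}.

By Birkhoff's theorem, $\frac1n\log(b^n)'(0)$ and $\frac1n\log(b^{-n})'(0)$ have opposite limits $\nu$-almost everywhere. By \eqref{nu} neither limit is negative, so both vanish. Hence
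\[
\Gamma_\ell(H):=\max_{0\le k\le\ell}|\log(b^k)'(0)|\quad\text{satisfies}\quad\int\Gamma_\ell\,d\nu=o(\ell).
\]
Fix $\ell$. Birkhoff's theorem for $B^\ell$ gives an $H\in\cX_0$ for which the averages of $\Gamma_\ell(B^{j\ell}H)$ over $j$ converge to a limit at most $\int\Gamma_\ell\,d\nu$.

For this $H$ we construct $r_n$ on consecutive blocks of length $\ell$. With $\kappa_n=b'(\xi_n)$, define on the block $0\le n\le\ell$
\[
r^+_0=r^-_\ell=1,\qquad r^+_{n+1}=\kappa_nr_n^++1,\qquad r_n^-=r_{n+1}^-/\kappa_n+1,\qquad r_n=\min(r_n^+,r_n^-).
\]
Then $r_0=r_\ell=1$ and $|r_{n+1}-\kappa_nr_n|\le\max(1,\kappa_n)$. Moreover
\[
\frac1{r^+_{n+1}}\le\log\frac{r^+_{n+1}}{\kappa_nr_n^+},\qquad\frac1{r_n^-}\le\log\frac{\kappa_nr_n^-}{r^-_{n+1}} .
\]
Put $P_k=(b^k)'(0)$. Since $r_\ell^+/P_\ell=r_0^-=\sum_{k\le\ell}1/P_k$, telescoping gives
\[
\sum_{n<\ell}\frac1{r_n}\le1+2\log(\ell+1)+3\Gamma_\ell(H).
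\]
Repeat the construction on each block. The resulting sequence is bounded, and Lemma~\ref{l-disc} yields
\[
\gamma(c)\le\frac C\ell\Big(1+\log(\ell+1)+\int\Gamma_\ell\,d\nu\Big).
\]
Letting $\ell\to\infty$ contradicts $\gamma(c)>0$.

For the second claim, fix $M$ such that $0$ is $M$-good with positive probability. Almost surely there are arbitrarily large $M$-good positions $x$. Every ray outside $\cU^+$ meets $[x,x+R]$ in a point of $\cU_M^-$. These points can be covered by at most $C_M$ intervals contained in $\cU^-_{2M}$. Pulled back to a neighborhood of $0$, the intervals have length at most $C_Me^{-x/C_M}$. Letting $x\to\infty$, we see that there are at most $C_M$ such rays.
\end{proof}

\section{Transmission matrix}\label{s-trans}

Fix $c>K$. The rays form a circle $\mathcal R=\RR/b$. A ray of $H$ coincides on $[a,\infty)$ with a unique ray of $H_{a,\infty}$. Far to the left, $c\xi$ is constant modulo $2\pi$ along the latter, and we call this angle $\theta_a^-$. In the same way, the right end of $H_{-\infty,a}$ defines an angle $\theta_a^+$.

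We call $\theta^\pm_a$ the \emph{charts at $a$}, and lift them to increasing functions on $\RR$ with $\theta\circ b=\theta+2\pi$. Their definition on $[a-2R,a+2R]$ involves boundedly many bounces. So on this interval their derivatives are bounded and the first derivative is bounded below, uniformly in $a$ and $H$.

\subsection{Conformal welding}
Let $a'-a\ge R$, and write $\theta^-=\theta_a^-$ and $\theta^+=\theta_{a'}^+$. Then $\theta^+\circ(\theta^-)^{-1}$ is the multi-bounce map of the channel $H_{a,a'}$. As in \cite{LWW24}, the solutions of \eqref{stationary} in this channel are
\[
u=v(x+y/c)-v(x-y/c),
\]
with $v$ a function on its circle of rays. A term $e^{ik\theta^\pm}$ in the Fourier series of $v$ contributes $2ie^{ikcx}\sin ky$ in the corresponding end.

By the conformal welding theorem \cite[\S II.7]{LV73}, there are conformal maps $f$ of $\{|\zeta|>1\}$ and $g$ of $\{|\zeta|<1\}$ onto the two sides of a Jordan curve, with
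\[
f(\zeta)=\zeta+O(1)\ \text{ at }\infty,\qquad g(0)=0,\qquad f(e^{i\theta^-})=g(e^{i\theta^+})\ \text{ on }\mathcal R .
\]
They are smooth up to the boundary because the multi-bounce map is smooth. Their common boundary value $v$ is the solution for a first mode incident from the left. So the $(1,1)$ transmission coefficient is $t=g'(0)$. We put
\[
m=m(a,a'):=\log(1/|t|)
\]
and write
\begin{equation}\label{logf}
\log v=U+iV=i\theta^-+\sum_{k\ge1}\alpha_ke^{-ik\theta^-}=i\theta^++\log t+\sum_{k\ge1}\beta_ke^{ik\theta^+}.
\end{equation}
Thus $\av_{\theta^-}U=0$ and $\av_{\theta^+}U=-m$.

A theorem of Duren and Leung \cite{DL79} states that if $F(\zeta)=\zeta+\cdots$ is univalent in the unit disc, then the Taylor coefficients of $\log(F(\zeta)/\zeta)$ have $\ell^2$ norm squared at most $2\pi^2/3$. Applied to $g/t$ and to $1/f(1/\zeta)$, it gives
\begin{equation}\label{DL}
\sum|\alpha_k|^2+\sum|\beta_k|^2\le C .
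\end{equation}

For real $u$ on $\mathcal R$, and real $v$ with $v\circ b=v+2\pi$, both locally in $H^1$, set
\[
I(u)=\|u\|_{\theta^-}^2+\|u\|_{\theta^+}^2,\qquad I'(v)=\|v-\theta^-\|_{\theta^-}^2+\|v-\theta^+\|_{\theta^+}^2 .
\]

\begin{lemma}\label{l-var}
We have
\begin{equation}\label{grunsky}
m=I(U)=I'(V)=\tfrac12\sum k\big(|\alpha_k|^2+|\beta_k|^2\big).
\end{equation}
For all $u$ and $v$ as above,
\begin{equation}\label{var}
2(\av_{\theta^-}u-\av_{\theta^+}u)-I(u)\le m\le I'(v).
\end{equation}
Moreover $0\le m(a,a')\le C(a'-a)$.
\end{lemma}

\begin{proof}
The integral $\frac1{2\pi}\oint u\,dv$ does not depend on the chart. In a chart $\theta$ it equals
\[
\av_\theta u+\frac1{2\pi}\oint u\,d(v-\theta).
\]
For $(u,v)=(U,V)$ the two charts give $-\frac12\sum k|\alpha_k|^2=-m+\frac12\sum k|\beta_k|^2$, and \eqref{grunsky} follows. In general, Cauchy--Schwarz gives
\[
|\av_{\theta^-}u-\av_{\theta^+}u|^2\le I(u)I'(v).
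\]
Taking $v=V$ proves the first inequality in \eqref{var}, and taking $u=U$ proves the second.

Finally take $v=\theta^-$. As a function of $\theta^+$ it is increasing, with Lipschitz constant at most $e^{C(a'-a)}$. So the Fourier coefficients $d_k$ of $\theta^--\theta^+$ satisfy $|d_k|\le1/|k|$ and $\sum k^2|d_k|^2\le e^{2C(a'-a)}$. Splitting the sum $\sum|k||d_k|^2$ at $|k|=e^{2C(a'-a)}$ gives the bound.
\end{proof}

\begin{remark}
The choice $v=\frac1{2\pi i}(U+iV)$ gives the outgoing solution which equals $0$ on the top and $-1$ on the bottom. This is the steady tide of unit transport over $H_{a,a'}$. By \eqref{grunsky}, the squared flux norm of the waves that it radiates is exactly $\frac2{\pi^2}\log(1/|t|)$.
\end{remark}

\begin{remark}\label{r-maas}
We follow the construction of \cite{Ma11}. Let $\phi$ be a small, smooth, non-constant stationary process with finite range of dependence and small derivatives. Put $v(\xi)=c_0\xi+\phi(\xi)$ and define $H$ by
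\[
v(x+H/c_0)-v(x-H/c_0)=2\pi .
\]
Then $H$ is non-constant with finite range of dependence, hence non-deterministic, and it is subcritical at $c=c_0$. At this one slope, \eqref{var} shows that $|t_L|$ is bounded below uniformly in $L$.
\end{remark}

The coefficient $t$ controls the entries $t_{kj}$ of the transmission matrix in a long range of modes.

\begin{lemma}\label{l-faber}
If $8j^2k^2|t|<1$, then $|t_{kj}|\le Cj^3k^2|t|$.
\end{lemma}

\begin{proof}
Let $F_j$ be the Faber polynomial of $f$, defined by $F_j(f(\zeta))=\zeta^j+\sum_{n\ge1}r_n\zeta^{-n}$. The boundary value of $F_j\circ f$ is the solution for the incident mode $j$. So $t_{kj}$ is the $k$th Taylor coefficient of $F_j\circ g$, and unitarity gives $\sum n|r_n|^2\le j$. Hence $|F_j\circ f|\le4j$ on the circle $|\zeta|=1+1/j$.

By Koebe's theorem for $1/f(1/\zeta)$, the image of this circle encloses the disc of radius $1/2j^2$ about $0$. The maximum principle and the Schwarz lemma give $|F_j(\zeta)-F_j(0)|\le16j^3|\zeta|$ on this disc. By Koebe's theorem again, $|g|\le4k^2|t|$ on the circle $|\zeta|=1-1/2k$. Cauchy's estimate on this circle completes the proof.
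\end{proof}

\subsection{Almost additivity}
The next lemma is the main step in proving that the attenuation rate exists. At a good position, the part of the channel on the left and the part on the right produce fine scales near different rays, so they hardly interact.

\begin{lemma}\label{l-add}
If $x$ is $M$-good, $a\le x-R$ and $a'\ge x+R$, then
\[
|m(a,a')-m(a,x)-m(x,a')|\le C_M\sqrt{a'-a}.
\]
\end{lemma}

\begin{proof}
In this proof constants depend on $M$. Let $\mathcal F^\pm\subset\mathcal R$ be the closed set of rays that meet $[x,x+R]\cap\cU_M^\pm$. These two sets cover $\mathcal R$. Put
\[
\sigma=\max\big(0,1-\dist(\cdot,\mathcal F^-)/r_0\big),
\]
with $r_0$ small and the distance measured in $\theta=\theta_x^-$. Then $S=\supp\sigma$ is close to $\mathcal F^-$, and $\supp(1-\sigma)\subset\mathcal F^+$.

\emph{Step 1: distortion.} Let $\varphi=\theta_a^-\circ\theta^{-1}$. Locally $\varphi$ is a power of $b^{-1}$, read in the two charts. Differentiate $\log(b^{-n})'=\sum_{k<n}\log(b^{-1})'\circ b^{-k}$ twice and sum the geometric series. This gives, on an $r$-neighborhood of $S$ with $r=r(M)$ small,
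\begin{equation}\label{dist}
\varphi'\le C,\qquad|\varphi''|+|\varphi'''|\le C\varphi' .
\end{equation}
In the coordinate $\theta$, the norm $\|\cdot\|_{\theta_a^-}$ is given by \eqref{douglas} with the kernel
\[
\mathsf k_\varphi(\theta,\theta')=\varphi'(\theta)\varphi'(\theta')\,\mathsf k(\varphi(\theta)-\varphi(\theta')).
\]
For $\theta\in S$ we have
\begin{equation}\label{kphi}
\mathsf k_\varphi(\theta,\theta')\le\mathsf k(\theta-\theta')+C\ \text{ if }|\theta-\theta'|\le r,\qquad\int_{|\theta'-\theta|>r}\mathsf k_\varphi(\theta,\theta')\,d\theta'\le C .
\end{equation}
The first bound follows from \eqref{dist} by Taylor expansion at the midpoint. The second holds because $\varphi$ maps the region of integration outside the $r\varphi'(\theta)/C$-neighborhood of $\varphi(\theta)$.

\emph{Step 2: gluing.} We claim that for Lipschitz functions $u_1,u_2$ on $\mathcal R$,
\begin{equation}\label{glue}
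\|(1-\sigma)u_1+\sigma u_2\|_{\theta_a^-}\le\big(\|u_1\|^2_{\theta_a^-}+\|u_2\|_\theta^2\big)^{1/2}+C\sum_{j=1,2}\|u_j\|_{L^2(d\theta)} .
\end{equation}
Write $\delta u=u(\theta)-u(\theta')$. Order each pair of points so that $\sigma(\theta)\ge\sigma(\theta')=:s$. Then
\[
\delta\big((1-\sigma)u_1+\sigma u_2\big)=\big((1-s)\,\delta u_1+s\,\delta u_2\big)+\delta\sigma\cdot(u_2-u_1)(\theta).
\]
The last term vanishes unless $\theta\in S$. Since $\sigma$ is Lipschitz, \eqref{kphi} bounds its norm in $L^2(\mathsf k_\varphi)$ by $C\|u_2-u_1\|_{L^2(d\theta)}$.

By convexity, the square of the first term is at most $|\delta u_1|^2+s|\delta u_2|^2$. If $s>0$ then both points lie in $S$. So \eqref{kphi} gives
\[
\frac1{4\pi^2}\iint s|\delta u_2|^2\,\mathsf k_\varphi\le\|u_2\|_\theta^2+C\|u_2\|^2_{L^2(d\theta)} .
\]
This proves \eqref{glue}. The same estimate holds with $\theta_{a'}^+,\theta_x^+,1-\sigma$ in place of $\theta_a^-,\theta_x^-,\sigma$.

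\emph{Step 3: test functions.} Let $(m_1,U_1,V_1)$ belong to $[a,x]$ and $(m_2,U_2,V_2)$ to $[x,a']$. Add constants to the four lifted charts so that they vanish at a common point. Their differences are then bounded by $2\pi$. Add constants to $U_j$ and $V_j$ so that $U_1$ and $V_1-\theta_x^+$ have mean zero in $\theta_x^+$, while $U_2$ and $V_2-\theta_x^-$ have mean zero in $\theta_x^-$. By \eqref{DL} these four functions are bounded in $L^2$ in both charts at $x$.

Take $u=(1-\sigma)U_1+\sigma U_2$. Since $\varphi'\le C$ on $S$, we have $\av_{\theta_a^-}u=m_1+O(1)$. Likewise $\av_{\theta_{a'}^+}u=-m_2+O(1)$. By \eqref{glue}, its counterpart at $a'$, and Lemma~\ref{l-var},
\[
I(u)\le m_1+m_2+C\sqrt{a'-a}.
\]
So \eqref{var} gives $m(a,a')\ge m_1+m_2-C\sqrt{a'-a}$.

Next take $v=(1-\sigma)V_1+\sigma V_2$. By \eqref{dist}, the restriction of $\theta_x^--\theta_a^-$ to $S$ extends to a function $e$ on $\mathcal R$ which is uniformly bounded and uniformly Lipschitz in $\theta$. Then
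\[
v-\theta_a^-=(1-\sigma)(V_1-\theta_a^-)+\sigma(V_2-\theta_x^-+e).
\]
Apply \eqref{glue} to this expression, and argue in the same way at $a'$. We get $I'(v)\le m_1+m_2+C\sqrt{a'-a}$, and \eqref{var} gives the upper bound.
\end{proof}

\subsection{Averaging over the frequency}

\begin{lemma}\label{l-weak}
For $H\in\cX_0$ and every compact interval $\mathcal I\subset(K,\infty)$,
\[
\frac1L\int_{\mathcal I}m(0,L)\,dc\to\int_{\mathcal I}\gamma(c)\,dc .
\]
\end{lemma}

\begin{proof}
For $z\in\HH$ let $\Phi^L_z$ be the function of Lemma~\ref{l-Phi} for the depth $H_{0,L}$. For real $c>K$ let $\Phi_c^L=\frac1{2\pi i}(U+iV)(x+y/c)$, with $U+iV$ as in \eqref{logf}. This function also has period $1$, and $\partial_x\Phi^L_c=c\,\partial_y\Phi_c^L$. Put $x_-=-\ell_0$, $x_+=L+\ell_0$ and
\[
m_L(z)=2\pi\Im\big([\Phi_z^L](x_+)-[\Phi_z^L](x_-)\big).
\]
Then $m_L$ is harmonic in $\HH$, and $m_L(c)=m(0,L)$ for $c>K$.

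On the section $x=x_+$ the function $\tilde\Phi^L_z$ has only positive Fourier modes in $y$, and on $x=x_-$ only negative ones. For real $z$ this is \eqref{logf}. For $z\in\HH$ it holds because in each flat end $e^{\pm2\pi i\Phi^L_z}$ is a univalent function of $e^{\pm i(zx+y)}$ which vanishes at the origin.

We apply \eqref{stokes} on $x_-<x<x_+$ twice. For $\Phi^L_z$ and its conjugate, both section integrals have the favorable sign, so
\[
m_L(z)\ge2\pi\Im z\iint|\partial_y\Phi^L_z|^2\ge0 .
\]
For $\Phi^L_{c+i\ep}$ and $\Phi_c^L$, both section integrals vanish, so
\[
|m_L(c+i\ep)-m_L(c)|\le2\pi\ep\,\|\partial_y\Phi^L_{c+i\ep}\|_{L^2}\|\partial_y\Phi^L_c\|_{L^2}\le C_{L,c}\sqrt{\ep\,m_L(c+i\ep)} .
\]
Thus the nonnegative harmonic function $m_L$ has the finite vertical limit $m_L(c)$ at \emph{every} $c>K$. Its boundary measure on $(K,\infty)$ therefore has no singular part, and equals $m_L(c)\,dc$.

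For $z\in\HH$, the functions $\Phi_z$ and $\Phi_z^L$ solve the same equation on $0<x<L$. So \eqref{stokes} and Lemma~\ref{l-Phi} show that the increments of $[\Phi_z]$ and $[\Phi_z^L]$ over $[0,L]$ differ by $O(1)$. By \eqref{drift}, $m_L(z)/L\to2\pi\Im w(z)$ on $\HH$, and hence the boundary measures converge vaguely. By Lemma~\ref{l-var} the densities $m_L(c)/L$ are locally uniformly bounded on $(K,\infty)$. So the limit measure is absolutely continuous there, and its density is \eqref{gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
We first show that, for almost every $c>K$, the ratio $m(0,L)/L$ converges almost surely to a constant.

Suppose $\gamma(c)=0$. By Lemma~\ref{l-aver} we may assume $Q(c)<\infty$. Then $\nabla\Phi_{c+i\ep}$ converges in mean square to the gradient of a real function $\Phi$ of period $1$ with $\Phi_x=c\Phi_y$. Thus $2\pi\Phi=v(x+y/c)$, where $v\circ b=v+2\pi$ and $v'$ is stationary with finite mean square. By \eqref{var} and the ergodic theorem,
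\[
m(0,L)\le C\Big(1+\int_0^R|v'|^2+\int_L^{L+R}|v'|^2\Big)=o(L).
\]

Suppose $\gamma(c)>0$. Given $\delta>0$, use Lemma~\ref{l-good} to choose $M$ so that $0$ is $M$-good with probability at least $1-\delta$. Take $\ell\ge R$ such that $\tau_\ell$ is ergodic; this excludes only countably many values. Let $n=\lfloor L/\ell\rfloor$, and cut $[0,L]$ at the $M$-good points among $\ell,2\ell,\dots,(n-1)\ell$.

We make the cuts recursively, each time at the median of the cut points inside the current interval. Generation $k$ has at most $2^k$ disjoint intervals, and there are at most $1+\log_2n$ generations. By Lemma~\ref{l-add} and Cauchy--Schwarz, $m(0,L)$ differs from the sum of $m$ over the final pieces by at most
\[
C_M\sum_k\sqrt{2^kL}\le C_M\sqrt{nL}.
\]
The pieces that are not of the form $[j\ell,(j+1)\ell]$ have total length at most $2\delta L+o(L)$. On any interval, $m$ is at most $C$ times the length, with $C$ independent of $M$. The ergodic theorem now gives, almost surely,
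\[
\limsup_{L\to\infty}\Big|\frac{m(0,L)}L-\frac{\EE\,m(0,\ell)}\ell\Big|\le\frac{C_M}{\sqrt\ell}+C\delta .
\]
The right side can be made arbitrarily small, so $m(0,L)/L$ has a non-random limit.

By bounded convergence and Lemma~\ref{l-weak}, this limit has the same integral as $\gamma$ over every compact interval in $(K,\infty)$. It therefore equals $\gamma(c)$ almost everywhere, which proves (1).

Now let $\gamma>0$ and $J=e^{\gamma L/7}$. For large $L$, Lemma~\ref{l-faber} applies to all $j,k\le J$. The Hilbert--Schmidt norm gives
\[
\|\Pi_J\bT_L\Pi_J\|^2\le\sum_{j,k\le J}\frac kj|t_{kj}|^2\le CJ^{12}|t_L|^2=e^{-2\gamma L/7+o(L)} .
\]
Since $\|\bT_L\|\le1$ and $\|q-\Pi_Jq\|\to0$, we also get $\|\Pi_J\bT_Lq\|\to0$.

It remains to bound the transmitted flux from below. Suppose that $\|\bT_Lq\|\to0$ along a sequence of lengths. Let $v_L$ be the corresponding solutions on $\mathcal R$, scaled so that their positive Fourier coefficients in $\theta=\theta_0^-$ are $q_k$, and with mean zero in this chart. Then
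\[
\|v_L\|^2_\theta\le2\|q\|^2,\qquad\|v_L\|_{\theta_L^+}=\|\bT_Lq\| .
\]
A subsequence converges weakly in $H^{1/2}(d\theta)$ to a function $v$ whose positive Fourier coefficients are again $q_k$.

Let $\mathcal J$ be a closed arc of rays in $\cU^+$. As in \eqref{dist}, the derivative of $\theta_L^+\circ\theta^{-1}$ varies on $\mathcal J$ by a factor that is bounded uniformly in $L$. So \eqref{douglas} gives
\[
\iint_{\mathcal J\times\mathcal J}\frac{|v_L(\theta)-v_L(\theta')|^2}{|\theta-\theta'|^2}\,d\theta\,d\theta'\le C_{\mathcal J}\|v_L\|^2_{\theta_L^+}\to0 .
\]
Thus $v$ is constant on $\mathcal J$. By Lemma~\ref{l-good}, $v$ is locally constant off a finite set. A function in $H^{1/2}$ has no jumps, so $v$ is constant and $q=0$. This proves (2). The last assertion was proved in \S\ref{s-rays}.
\end{proof}

\section{Tidal energy}\label{s-tide}

Write $(F,G)=\EE\int_0^1\int_{-H}^0F\bar G\,dy\,dx$. Define a self-adjoint operator $0\le\mathcal P\le1$ on $\mathcal H$, and a vector $\phi\in\mathcal H$, by
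\[
(\nabla\mathcal Pu,\nabla v)=(u_y,v_y),\qquad(\nabla\phi,\nabla v)=(\partial_y\psi_0,v_y),\qquad v\in\mathcal H .
\]
Let $\nu$ be the spectral measure of $\sqrt{\mathcal P}$ in the vector $\phi$.

\begin{lemma}\label{l-res}
Let $z\in\HH$ with $\Re z>0$, and let $\omega^2=1/(1+z^2)$. Then
\[
\mathcal E(\psi_0)+\int\frac{d\nu(s)}{|s^2-\omega^2|^2}=(1+|z|^2)\frac{\Im w(z)}{\Im z}+(1-|z|^2)\frac{\Re w(z)}{\Re z}.
\]
\end{lemma}

\begin{proof}
Put $\Psi(x,y)=\Phi_z(x,y)-\Phi_z(x,-y)$ and $p^*(x,y)=p_z(x,-y)$. Then $\Psi\in\psi_0+\mathcal H$, and
\[
\Psi_y=p_z+p^*,\qquad\Psi_x=z(p_z-p^*).
\]
Let $v\in\mathcal H$. Applying \eqref{stokesmean} to $\Phi_z$ and the odd extension of $\bar v$ gives $(\Psi_x,v_x)=z^2(\Psi_y,v_y)$. Since $\nabla\psi_0$ is orthogonal to $\nabla\mathcal H$, this says that $(\mathcal P-\omega^2)(\Psi-\psi_0)=-\phi$. So the left side of the identity is $\mathcal E(\Psi)$.

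On the other hand,
\[
\mathcal E(\Psi)=(1+|z|^2)\langle|p_z|^2\rangle+(1-|z|^2)\langle p_z\overline{p^*}\rangle .
\]
The function $\overline{\Phi_z(x,-y)}$ has period $-1$. Applying \eqref{stokesmean} to $\Phi_z$ and this function gives $\langle p_z\overline{p^*}\rangle=\Re w(z)/\Re z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-tide}]
The function $u=\psi-\psi_0\cos\lambda t$ solves $u''+\mathcal Pu=-\phi\cos\lambda t$ with zero initial data. Hence
\begin{equation}\label{energy}
\mathcal E(\psi(t))=\mathcal E(\psi_0)\cos^2\lambda t+\int\Big(\frac{\cos ts-\cos t\lambda}{s^2-\lambda^2}\Big)^2d\nu(s).
\end{equation}
Let $\lambda$ be a Lebesgue point of $\nu$ such that $w(c+i\ep)$ has a finite limit at $c=c(\lambda)$. Almost every $\lambda\in(0,1)$ has these properties.

The kernel $(\cos ts-\cos t\lambda)^2/(t(s-\lambda)^2)$ has integral $\pi$ over $\RR$, and it is at most $\min(t,4/(t(s-\lambda)^2))$. Therefore
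\[
\mathcal E(\psi(t))/t\to\pi\nu'(\lambda)/4\lambda^2 .
\]
In Lemma~\ref{l-res} take $z=c+i\ep$, so that $\omega=\lambda-i\ep\lambda^2\sqrt{1-\lambda^2}+O(\ep^2)$. Multiply the identity by $|\Im\omega|$ and let $\ep\downarrow0$. Since $1+c^2=\lambda^{-2}$, we obtain
\[
\frac{\pi\nu'(\lambda)}{4\lambda^2}=\frac{\sqrt{1-\lambda^2}}{2\pi}\,\gamma(\lambda).
\]
This is the first assertion.

Suppose that the time averages of \eqref{energy} stay bounded along a sequence $T\to\infty$. For $s\ne\lambda$, the long-time mean of $(\cos ts-\cos t\lambda)^2$ is at least $1$. By Fatou's lemma, $\int(s^2-\lambda^2)^{-2}d\nu<\infty$. So the left side in Lemma~\ref{l-res} stays bounded as $\ep\downarrow0$, and hence $Q(c)<\infty$. If $H$ is non-deterministic, Proposition~\ref{p-det} shows that this happens only for a null set of $\lambda$.
\end{proof}

\begin{thebibliography}{LWW25}

\bibitem[AB60]{AB60} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960), 385--404.

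\bibitem[AK15]{AK15} A. Avila and R. Krikorian, \emph{Monotonic cocycles}, Invent. Math. 202 (2015), 271--331.

\bibitem[Be75]{Be75} T. H. Bell, \emph{Topographically generated internal waves in the open ocean}, J. Geophys. Res. 80 (1975), 320--327.

\bibitem[BG15]{BG15} X. Buff and N. Goncharuk, \emph{Complex rotation numbers}, J. Mod. Dyn. 9 (2015), 169--190.

\bibitem[BH11]{BH11} O. B\"uhler and M. Holmes-Cerfon, \emph{Decay of an internal tide due to random topography in the ocean}, J. Fluid Mech. 678 (2011), 271--293.

\bibitem[DDS88]{DDS88} P. Devillard, F. Dunlop and B. Souillard, \emph{Localization of gravity waves on a channel with a random bottom}, J. Fluid Mech. 186 (1988), 521--538.

\bibitem[DL79]{DL79} P. L. Duren and Y. J. Leung, \emph{Logarithmic coefficients of univalent functions}, J. Analyse Math. 36 (1979), 36--43.

\bibitem[DWZ25]{DWZ25} S. Dyatlov, J. Wang and M. Zworski, \emph{Mathematics of internal waves in a two-dimensional aquarium}, Anal. PDE 18 (2025); arXiv:2112.10191.

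\bibitem[GH16]{GH16} Y. Guo and M. Holmes-Cerfon, \emph{Internal wave attractors over random, small-amplitude topography}, J. Fluid Mech. 787 (2016), 148--174.

\bibitem[GP83]{GP83} K. Golden and G. Papanicolaou, \emph{Bounds for effective parameters of heterogeneous media by analytic continuation}, Comm. Math. Phys. 90 (1983), 473--491.

\bibitem[Ko84]{Ko84} S. Kotani, \emph{Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators}, in: Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984, 225--247.

\bibitem[LM14]{LM14} Y. Li and C. C. Mei, \emph{Scattering of internal tides by irregular bathymetry of large extent}, J. Fluid Mech. 747 (2014), 481--505.

\bibitem[LV73]{LV73} O. Lehto and K. I. Virtanen, \emph{Quasiconformal Mappings in the Plane}, 2nd ed., Springer, 1973.

\bibitem[LWW24]{LWW24} Z. Li, J. Wang and J. Wunsch, \emph{Internal waves in a 2D subcritical channel}, arXiv:2411.14587.

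\bibitem[LWW25]{LWW25} Z. Li, J. Wang and J. Wunsch, \emph{Evolution of internal waves in a 2D subcritical channel}, arXiv:2509.20327.

\bibitem[Ma11]{Ma11} L. R. M. Maas, \emph{Topographies lacking tidal conversion}, J. Fluid Mech. 684 (2011), 5--24.

\bibitem[Mal17]{Mal17} D. Malicet, \emph{Random walks on $\mathrm{Homeo}(S^1)$}, Comm. Math. Phys. 356 (2017), 1083--1116.

\bibitem[Po92]{Po92} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem[SW86]{SW86} B. Simon and T. Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. 39 (1986), 75--90.

\bibitem[TT06]{TT06} L. A. Takhtajan and L.-P. Teo, \emph{Weil--Petersson metric on the universal Teichm\"uller space}, Mem. Amer. Math. Soc. 183 (2006), no. 861.

\end{thebibliography}

\end{document}
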